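\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Phase slips of suddenly accelerated 1D bosons in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of current decay when the ground state of a 1D lattice Bose
gas is suddenly accelerated to a quasi-momentum $k=\pi/2-\delta$. At large
filling $\bar n$ and small $\delta$, this decay is usually compared with the
instanton law $\exp(-7.26\sqrt{\bar nJ/U}\,\delta^{5/2})$. We prove that after a
sudden acceleration the probability for a bond to leave the metastable well
instead scales as $\exp(-I\sqrt{2\bar nJ/U}\,\delta^{3})$, which is exponentially
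larger. The result holds for the exact quantum dynamics in the large-filling
(rotor) limit, for arbitrarily long chains, and over any fixed number of
oscillation periods of the well. The coefficient $I$ is given by a variational
problem for a classical chain. We also show that the crossover from stable to
unstable flow has width $(U/\bar nJ)^{1/6}$ up to logarithms, parametrically
broader than the instanton value $(U/\bar nJ)^{1/5}$.
\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices are so well isolated that the decay of a
superfluid current can be followed as a coherent many-body process
\cite{bloch08}. For weak interactions, mean-field theory predicts a sharp
instability at the quasi-momentum $k=\pi/2$, in units of the inverse lattice
spacing \cite{wu01,smerzi02}. Experiments in 1D find damping well below the
mean-field threshold, and a broad crossover in place of a transition
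\cite{fertig05,mun07,tanzi16}.

The standard explanation is the tunnelling of phase slips. For large filling
$\bar n$ and small $\delta=\pi/2-k$, Polkovnikov et al.~\cite{polkovnikov05}
obtained the instanton rate
\begin{equation}\label{eq:inst}
 \Gamma\propto\exp\left(-c_0\sqrt{\bar n/u}\;\delta^{5/2}\right),
\end{equation}
where $u=U/J$ is the ratio of interaction to tunnelling and $c_0\approx7.1$. They
also treated thermal activation over the barrier, whose height is proportional to
$\delta^3$. Schachenmayer, Pupillo and Daley \cite{schachenmayer10} simulated an
infinite chain whose ground state is accelerated suddenly, and mapped out the
crossover. At $k=\pi/4$ and $\bar n\le4$ they found the dependence on
$\sqrt{\bar n/u}$ of equation~(\ref{eq:inst}), but with a smaller coefficient.
Danshita and Polkovnikov \cite{danshita12} then computed the instanton for all
$k$, refined $c_0$ to $7.26$, and confirmed their small-$k$ power law in
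simulations. Phase quenches were studied further in reference~\cite{peotta14}.

Equation~(\ref{eq:inst}) assumes that the gas starts in the lowest state of the
metastable well. A sudden acceleration does not prepare this state, because it
reduces the stiffness by a factor $\cos k$ and leaves the number fluctuations
unchanged. Simulations of classical thermal fields show that a fast quench can
speed up nucleation \cite{gleiser05}. Classical evolution of zero-point
fluctuations has also been proposed as a description of vacuum decay
\cite{braden19,hertzberg19}, although its validity for rare events is disputed
\cite{tranberg22}. We are not aware of a controlled calculation of the escape
exponent for the accelerated gas.

Here we carry out such a calculation for the protocol of
reference~\cite{schachenmayer10}, in the regime where equation~(\ref{eq:inst}) was
derived. We prove that the power $5/2$ is replaced by $3$, although the gas is
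isolated and starts at zero temperature. We characterise the coefficient exactly
and locate the crossover. No harmonic, truncated Wigner or thermalisation
assumption enters the proofs.

Section~\ref{sec:system} introduces the model and states the results.
Section~\ref{sec:initial} determines the rare fluctuations of the initial state,
and section~\ref{sec:evol} represents its evolution by random trajectories. We
combine these in section~\ref{sec:scaling} to obtain the scaling laws, and
conclude in section~\ref{sec:summary}. \ref{app:classical} treats the classical
variational problem.

\section{Accelerated 1D bosons at large filling}
\label{sec:system}

In this section we define the model in \ref{sec:model} and the escape probability
in \ref{sec:escape}, and then state our results in \ref{sec:results}.

\subsection{Bose-Hubbard and rotor models}
\label{sec:model}

We start from the Bose-Hubbard model ($\hbar\equiv1$)
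\begin{equation}
 \hat H=-J\sum_x(\hat b_{x+1}^\dag\hat b_x+\mathrm{h.c.})
 +\frac U2\sum_x\hat n_x(\hat n_x-1)
\end{equation}
on a ring of $L\ge3$ sites at integer filling $\bar n$. We set
\[
 h=\sqrt{u/2\bar n},\qquad p_x=h(\hat n_x-\bar n),\qquad
 \tau=\sqrt{2\bar nJU}\,t .
\]
As in references~\cite{polkovnikov05,danshita12}, we work in the limit
$\bar n\to\infty$ at fixed $h$, which is the quantum rotor model
\begin{equation}\label{eq:rotor}
 H_k=\sum_x\left[\frac{p_x^2}{2}+1-\cos(k+\varphi_x)\right],\qquad
 \varphi_x=\theta_{x+1}-\theta_x .
\end{equation}
Here $p_x=-ih\,\partial/\partial\theta_x$, energies are in units of $2J\bar n$,
and $\varphi_x\in(-\pi,\pi]$ is measured relative to the imposed phase gradient
$k$. Let $\psi>0$ be the ground state of $H_0$, with energy $E_0$. It is
translation invariant and satisfies $\sum_xp_x\psi=0$. After a sudden
acceleration the state is $e^{-iH_k\tau/h}\psi$.

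At fixed $L$ and $h$, the scaled hopping term is bounded uniformly in $\bar n$ and
converges strongly, while $\sum_xp_x^2$ has compact resolvent. The Bose-Hubbard
ground state and its evolution therefore converge in norm to those of the rotor
model.

We write $(\nabla a)_x=a_{x+1}-a_x$, $(\Delta a)_x=a_{x+1}-2a_x+a_{x-1}$ and
$\omega=(-\Delta)^{1/2}$. The norms $\|a\|$ and $\|a\|_1$ are those of $\ell^2$
and $\ell^1$. Positive constants $c,C$ never depend on $h\le1$, $\delta$ or $L$.

\subsection{Currents and the escape probability}
\label{sec:escape}

The current on bond $x$ is $2J\bar n\sin(k+\varphi_x)$. Uniform flow, $\varphi=0$,
is a local energy minimum. In a long chain the adjacent saddle point has
$\varphi_x=2\delta$ on one bond, and a phase slip begins when a bond passes this
value. The instanton behind equation~(\ref{eq:inst}) likewise emerges from the
barrier at a phase of order $\delta$. We therefore define
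\begin{equation}
 P_M(S)=\max_{0\le\tau\le S/\sqrt\delta}\Prob_\tau\left(|\varphi_0|>M\delta\right),
\end{equation}
where $\Prob_\tau$ refers to the quantum state at time $\tau$. This is the largest
expected fraction of bonds found beyond the threshold $M\delta$. Oscillations in
the well have frequency of order $\sqrt\delta$, so $S$ measures the time in units
of their period. The two relevant combinations of parameters are
\begin{equation}
 \Lambda=\delta^3/h=\sqrt{2\bar n/u}\;\delta^3,\qquad
 \Omega=\delta^{5/2}/h=\Lambda/\sqrt\delta .
\end{equation}
The instanton exponent is proportional to $\Omega$, and $\Omega\gg\Lambda$.

\subsection{Main results}
\label{sec:results}

Consider the classical Fermi-Pasta-Ulam chain on $\mathbb Z$,
\begin{equation}\label{eq:fpu}
 \ddot q=\Delta f(q),\qquad q(0)=0,\qquad \dot q(0)=\nabla v,
\end{equation}
where $f=V'$, $V(q)=q^2/2-q^3/6$, and dots refer to the time $s=\sqrt\delta\,\tau$.
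For $v\in\ell^2$ the solution exists as long as $\max_x|q_x|$ stays bounded. If it
ceases to exist, we say that it runs away. We assign to $v$ the cost
\begin{equation}
 A(v)=v\cdot\omega^{-1}v
 =\int_{-\pi}^{\pi}\frac{d\kappa}{2\pi}\frac{|\hat v(\kappa)|^2}{2|\sin(\kappa/2)|},
\end{equation}
and define
\begin{equation}
 I_M(S)=\inf\{A(v):\ \max_x|q_x(s)|=M\ \textrm{for some}\ s\le S\}.
\end{equation}
This is non-decreasing in $M$, with one-sided limits $I_{M\pm}(S)$ that coincide
for all but countably many $M$. Let $I(S)$ be the infimum of $A(v)$ over solutions
that run away by time $S$.

\begin{theorem}\label{thm:main}
Fix $M,S>0$. Let $\delta\to0$, $L\to\infty$ and $\Lambda/\ln(1/\delta)\to\infty$,
with no other relation between the parameters. Then
\begin{equation}\label{eq:main}
 e^{-[I_{M+}(S)+o(1)]\Lambda}\le P_M(S)\le e^{-[I_{M-}(S)-o(1)]\Lambda}.
\end{equation}
\end{theorem}

In particular, the thermodynamic limit may be taken first. The next statement
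shows that the coefficient is of order one however far beyond the barrier the
threshold lies, and that large thresholds detect runaway solutions.

\begin{proposition}\label{prop}
(a) $I_M(S)\le I(S)<\infty$ for all $M,S>0$. If $S'>S$, then $I_M(S)\ge I(S')$ for
all large $M$.

(b) $I_{M-}(S)\ge V(\min\{M,2\})$, which equals $2/3$ for $M\ge2$.

(c) $I_{2+}(S)\le8/\pi$ for $S>\sqrt2$.
\end{proposition}

For the barrier top $M=2$ and $S>\sqrt2$, the exponent thus lies between
$0.94\sqrt{\bar n/u}\,\delta^3$ and $3.61\sqrt{\bar n/u}\,\delta^3$. The other side
of the crossover is described as follows.

\begin{theorem}\label{thm:cross}
Let $h\to0$ and $\Lambda\ln(1/h)\to0$, with $\delta\ge0$ and any $L\ge3$. There are
times $\tau=o(h^{-1/6})$ at which, for every fixed $M>0$,
\[
 \Prob_\tau(\varphi_0>M\delta)\to1/2,\qquad \Prob_\tau(\varphi_0<-M\delta)\to1/2 .
\]
\end{theorem}

\section{Fluctuations of the initial state}
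\label{sec:initial}

Escape is caused by exponentially rare number fluctuations, which a harmonic
approximation to $\psi$ does not control. In \ref{sec:tails} we bound them from
above, uniformly in $L$. In \ref{sec:sharp} we show that the bound is sharp.
Brackets without a subscript denote expectations in $\psi$.

\subsection{Upper bounds}
\label{sec:tails}

We first relate local expectation values to the energy. The first two bounds below
are forms of the diamagnetic inequality.

\begin{lemma}\label{lem:energy}
For a normalised state $\chi$ with excess energy
$\mathcal E=\langle H_0\rangle_\chi-E_0$,
\[
 \|\langle p\rangle_\chi\|^2\le2\mathcal E,\qquad
 \|\langle\sin\varphi\rangle_\chi\|^2\le2\mathcal E,\qquad
 \langle1-\cos\varphi_x\rangle_\chi\le\mathcal E+Ch .
\]
\end{lemma}

\begin{proof}
In each case we construct a state whose energy must be at least $E_0$. Since
$\|(p_x-a)\chi\|\ge\|p_x|\chi|\|$ for real $a$, replacing $\chi$ by $|\chi|$ lowers
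the energy by at least $\|\langle p\rangle_\chi\|^2/2$.

Next, replace the Fourier coefficients $\hat\chi(n)$, $n\in\mathbb Z^L$, by their
moduli. This preserves $\langle p_x^2\rangle$ and raises
$c_x=\langle\cos\varphi_x\rangle_\chi$ to at least
$r_x=|\langle e^{i\varphi_x}\rangle_\chi|$. The second bound follows from
$r_x-c_x\ge(r_x^2-c_x^2)/2=\langle\sin\varphi_x\rangle_\chi^2/2$.

Finally, let $d_x=e_{x+1}-e_x$, with $e_x$ the unit vectors. Take an even sequence
$g_j\ge0$ with $\sum_jg_j^2=1$, and the state with coefficients
$(\sum_jg_j^2|\hat\chi(n-jd_x)|^2)^{1/2}$. By the Cauchy-Schwarz inequality no
$\langle\cos\varphi_y\rangle$ decreases, and $\langle\cos\varphi_x\rangle$ becomes
at least $\sum_jg_jg_{j+1}$. The term $\sum_yp_y^2/2$ increases by
$h^2\sum_jj^2g_j^2$. For a triangular $g$ of width of order $h^{-1/2}$, both this
increase and $1-\sum_jg_jg_{j+1}$ are at most $Ch$.
\end{proof}

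We now apply these bounds to exponentially tilted ground states, in the manner of
the Herbst argument \cite{ledoux01}. Put $Q(a)=a\cdot\omega a/4$.

\begin{lemma}\label{lem:tails}
For real vectors with $\|a\|,\|b\|\le1$, and for $r>0$,
\begin{eqnarray}
 \Phi(a)\equiv h\ln\langle e^{a\cdot p/h}\rangle\le(1+C\|a\|^2)Q(a),\label{eq:ptail}\\
 \Psi(b)\equiv h\ln\langle e^{b\cdot\sin\varphi/h}\rangle
 \le Q(b)+C\|b\|_1^2(\sqrt h+\|b\|+1/L),\label{eq:stail}\\
 \Prob_0(|\varphi_x|>r)\le Ce^{-cr^2/h}.\label{eq:phitail}
\end{eqnarray}
\end{lemma}

\begin{proof}
The eigenvalue equation makes $\hat\psi(n)$ decay faster than any exponential, so
we may take $\chi\propto T\psi$ with $T=e^{a\cdot p/2h}$. Then
$\partial\Phi=\langle p\rangle_\chi$ and
$E_0=\mathrm{Re}\langle TH_0T^{-1}\rangle_\chi$. Since
$Te^{i\varphi_x}T^{-1}=e^{(\nabla a)_x/2}e^{i\varphi_x}$, we have
\[
 \mathcal E=\sum_x\left[\cosh((\nabla a)_x/2)-1\right]\langle\cos\varphi_x\rangle_\chi .
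\]
Lemma~\ref{lem:energy} gives $\|\partial\Phi\|\le(1+C\|a\|^2)\|\omega a\|/2$. We
integrate along $a(t)=e^{-t\omega}a$. This path ends at a constant vector, where
$\Phi=0$, and $\int_0^\infty\|\omega a(t)\|^2dt/2=Q(a)$. This proves
(\ref{eq:ptail}).

For a real Lipschitz function $F(\theta)$, the state $\chi\propto e^{F/2h}\psi$ has
$\mathcal E=\langle\|\partial_\theta F\|^2\rangle_\chi/8$. With
$F=b\cdot\sin\varphi$ this is
$\langle\|\omega(b\cos\varphi)\|^2\rangle_\chi/8\le\|b\|^2/2$. The last two bounds
of lemma~\ref{lem:energy} then give
\[
 \|\partial\Psi\|\le\|b\|,\qquad
 \|\partial\Psi\|\le\|\omega b\|/2+C\|b\|(\sqrt h+\|b\|).
\]
We integrate the second estimate along $e^{-t\omega}b$, using the Fourier bound
$\|\omega e^{-t\omega}b\|\le C\|b\|_1(1+t)^{-3/2}$. The endpoint has norm at most
$\|b\|_1/\sqrt L$, so the first estimate gives $\Psi\le\|b\|_1^2/2L$ there. This
proves (\ref{eq:stail}).

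With $F=\lambda|\varphi_x|$ we have $\mathcal E=\lambda^2/4$, and hence
$\langle|\varphi_x|\rangle_\chi\le C(\sqrt h+\lambda)$. Integration over $\lambda$
gives $\ln\langle e^{\lambda|\varphi_x|/h}\rangle\le C(1+\lambda^2/h)$. Markov's
inequality yields (\ref{eq:phitail}).
\end{proof}

\subsection{Sharp number statistics}
\label{sec:sharp}

The bounds (\ref{eq:ptail}) and (\ref{eq:stail}) together saturate the uncertainty
relation. Following the proof of Hardy's uncertainty principle \cite{hardy33}, we
show that this forces equality.

\begin{lemma}\label{lem:sharp}
In the limit of theorem~\ref{thm:main}, for every fixed real $a$ of finite support,
\[
 \Lambda^{-1}\ln\langle\exp(\Lambda\,a\cdot p/\delta^{3/2})\rangle\to Q(a),
\]
where $Q$ now refers to the infinite lattice.
\end{lemma}

\begin{proof}
Let $w=\delta^{3/2}$, so that $w^2/h=\Lambda$. Consider the entire function
$G(z)=\langle e^{zwa\cdot p/h}\rangle$. Along an arbitrary subsequence put
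$B(z)=\limsup\Lambda^{-1}\ln|G(z)|$. By (\ref{eq:ptail}),
$B(z)\le Q(a)(\mathrm{Re}\,z)^2$, and this bound holds locally uniformly.

On the imaginary axis, $G(iy)=\int\psi(\theta)\psi(\theta+ywa)\,d\theta$. Fix $r>0$
and $b$ of finite support, and let $F=b\cdot\sin\varphi$. By (\ref{eq:phitail}) and
the Cauchy-Schwarz inequality, the region where $|\varphi_x|>r$ somewhere on the
support of $b$ contributes $O(e^{-cr^2/h})$. This is negligible because
$1/h\gg\Lambda$. Elsewhere,
\[
 \frac{yw}{2h}\left[F(\theta+ywa)-F(\theta)\right]
 \ge\frac{\Lambda y^2}{2}\left[b\cdot\nabla a-Cr^2-o(1)\right].
\]
We multiply the integrand by the exponential of the left side minus the right
side, and apply the Cauchy-Schwarz inequality and (\ref{eq:stail}). After $r\to0$
this gives $B(iy)\le-y^2[b\cdot\nabla a/2-Q(b)]$. Letting $b$ tend to
$\omega^{-1}\nabla a$ in $\ell^2$, we obtain $B(iy)\le-Q(a)y^2$.

Thus $D(z)=B(z)-Q(a)\mathrm{Re}\,z^2$ is at most $Q(a)(\mathrm{Im}\,z)^2$
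everywhere, and at most zero on the imaginary axis. Since $\ln|G|$ is subharmonic,
Fatou's lemma shows that $D$ is bounded inside any disc or truncated sector by the
harmonic average of its boundary values. In the first quadrant,
$D-\eps\,\mathrm{Im}\,z^2\le0$ in a wedge adjoining the real axis. The remaining
sector has opening $\vartheta<\pi/2$, and the same bound holds on both its edges.
Its arc at radius $R$ contributes $O(R^{2-\pi/\vartheta})$, which vanishes as
$R\to\infty$. Letting $\eps\to0$ and treating the other quadrants alike gives
$D\le0$ everywhere.

As $D(0)=0$, it follows that $D=0$ almost everywhere on the unit circle. On the real
axis $G$ is even and convex, so $|G(e^{it})|\le G(1)$. Hence $B(1)\ge Q(a)\cos2t$
for almost every $t$, and $B(1)=Q(a)$. The subsequence was arbitrary, so the limit
exists.
\end{proof}

For a fixed finite window $X$, the G\"artner-Ellis theorem
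\cite[theorem~2.3.6]{dembo98} now applies to $(p_x/\delta^{3/2})_{x\in X}$. Its
rate function is the positive definite quadratic form
\begin{equation}\label{eq:rate}
 A_X(y)=\sup_{\mathrm{supp}\,a\subset X}[a\cdot y-Q(a)]=\min\{A(v):v|_X=y\}.
\end{equation}
That is, a set has probability at most $e^{-[\inf A_X-o(1)]\Lambda}$ if it is
closed, and at least $e^{-[\inf A_X+o(1)]\Lambda}$ if it is open. The second
equality in (\ref{eq:rate}) holds because $a\cdot v\le Q(a)+A(v)$, with equality for
$v=\omega a/2$, and the maximising $a$ satisfies $(\omega a/2)|_X=y$.

\section{Analysis of the time evolution}
\label{sec:evol}

In \ref{sec:traj} we show that slightly blurred quantum probabilities are exactly
those of a classical chain with weak random forcing. In \ref{sec:local} we control
the influence of distant sites.

\subsection{Trajectory representation}
\label{sec:traj}

Flows of Husimi distributions have been considered in
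references~\cite{ambrosio11,veronez13,zhdanov20}. We need a version with
exponential error bounds that are independent of $L$.

We use a phase scale $\rho$ with $\delta\le\rho\le1$. In this section
$s=\sqrt\rho\,\tau$ and $\Omega=\rho^{5/2}/h\ge1$, which agrees with our earlier
notation when $\rho=\delta$. Define
\[
 f_\rho(q)=\frac{\cos(\rho q-\delta)-\cos\delta}{\rho^2},\qquad
 \mu(q)=1+\frac{|\sin\rho q|}{\rho}.
\]

\begin{lemma}\label{lem:traj}
There are random variables $v_x$ and real processes $q_x,\eta_x,\xi_x$ on $[0,S]$,
with $q_x$ and $\eta_x$ continuous, such that
\begin{equation}\label{eq:traj}
 q(s)=s\nabla v+\eta(s)+\int_0^s(s-s')\,\Delta[f_\rho(q)+\mu(q)\xi](s')\,ds' .
\end{equation}
They have the following properties.

(a) Modulo $2\pi$, $\rho q_x(s)$ has the law of $\varphi_x$ at time $\tau$ plus an
independent centred Gaussian of variance $4\rho^2/\Omega$. The vector $v$ has the
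law of $p/\rho^{3/2}$ in $\psi$ plus independent centred Gaussians of variance
$1/2\Omega$.

(b) The noise size $\mathcal N_x=\max_s|\eta_x|+\int_0^S|\xi_x|ds$ satisfies
\begin{equation}\label{eq:noise}
 \Prob(\mathcal N_x>\eps)\le Ce^{-c\eps^2\Omega},\qquad 0<\eps\le1,
\end{equation}
with constants depending only on $S$.
\end{lemma}

\begin{proof}
For $m\in\mathbb Z^L$ and $y\in\mathbb R^L$, let $W(m,y)$ be the expectation of
$e^{ihm\cdot y/2}e^{im\cdot\theta}e^{iy\cdot p}$ in the state $\chi$ at time $\tau$.
Write $W_x^\pm=W(m\pm d_x,y)$. The Heisenberg equation is
\begin{equation}\label{eq:heis}
 \partial_\tau W=m\cdot\partial_yW-\sum_x\frac{\sin(hd_x\cdot y/2)}{h}
 \left(e^{ik}W_x^+-e^{-ik}W_x^-\right).
\end{equation}
Put $\sigma^2=\rho^2/\Omega$ and $\varsigma^2=h^2/4\sigma^2=\rho^3/4\Omega$. Draw a
phase-space point $(\theta,p)$ from the Husimi density, which is proportional to
\[
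 \Big|\sum_n\hat\chi(n)\exp\left(in\cdot\theta-\|hn-p\|^2/4\varsigma^2\right)\Big|^2 .
\]
Its characteristic function is $\sqrt\zeta\,W$, where
$\zeta=e^{-\sigma^2\|m\|^2-\varsigma^2\|y\|^2}$. Add independent centred Gaussians
$g^\theta_x,g^p_x$ of variances $\sigma^2,\varsigma^2$, and call the result
$Z=(\theta',p')$. Define $\varphi'=\nabla\theta'$, $\gamma=\nabla g^\theta$,
$\gamma'=h\nabla g^p/\varsigma^2$, and
\[
 w_x=e^{2\sigma^2}\int_{-1/2}^{1/2}e^{t\gamma'_x-4t^2\sigma^2}dt,\qquad
 T_x=w_x\sin(k+\varphi'_x-2\gamma_x).
\]
For $F=e^{i(m\cdot\theta'+y\cdot p')}$, Gaussian integration gives $\Ex F=\zeta W$ and
\begin{eqnarray*}
 \Ex[i(p'_x-2g^p_x)F]=\zeta\,\partial_{y_x}W,\\
 \Ex[w_xe^{\pm i(\varphi'_x-2\gamma_x)}F]
 =\zeta\,\frac{\sin(hd_x\cdot y/2)}{hd_x\cdot y/2}\,W_x^\pm .
\end{eqnarray*}
Equation~(\ref{eq:heis}) is therefore equivalent to
\[
 \partial_\tau\Ex F=\sum_x\Ex\left[(p'_x-2g^p_x)\partial_{\theta'_x}F
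 +(T_x-T_{x-1})\partial_{p'_x}F\right].
\]
This extends to smooth compactly supported $F$ by Fourier superposition. The law
of $Z$ thus solves a continuity equation with the velocity field
\begin{equation}\label{eq:vel}
 \frac{d\theta'_x}{d\tau}=p'_x-2\Ex[g^p_x|Z],\qquad
 \frac{dp'_x}{d\tau}=\Ex[T_x-T_{x-1}|Z].
\end{equation}

We use the superposition principle \cite[theorem~8.2.1]{ags08}. It states that a
weakly continuous family of probability measures solving a continuity equation,
with velocity square integrable over time and over these measures, is the family
of one-time laws of a random integral curve of that velocity. It applies here
after each circle is embedded in $\mathbb R^2$, since the energy is finite. Along
this curve let $\rho q_x$ be the continuous lift of $\varphi'_x$ that starts in
$(-\pi,\pi]$, and put $v=p'(0)/\rho^{3/2}$. Then (a) holds, and integrating
(\ref{eq:vel}) gives (\ref{eq:traj}) with
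\begin{eqnarray*}
 \eta_x(s)=q_x(0)-2\rho^{-3/2}\int_0^s\Ex[(\nabla g^p)_x|Z]\,ds',\\
 \xi_x=\Ex[T_x-\sin(k+\varphi'_x)|Z]\big/\left[\rho^2\mu(q_x)\right].
\end{eqnarray*}

To prove (b), note that $|\cos(k+\varphi'_x)|\le\rho\mu(q_x)$. Taylor's formula and
the symmetry of the integral defining $w_x$ give
\[
 |T_x-\sin(k+\varphi'_x)|\le2\rho\mu(q_x)|\gamma_x|+2\gamma_x^2
 +C(\sigma^2+\gamma_x'^2e^{|\gamma'_x|}).
\]
The variances of $\gamma_x$ and $\gamma'_x$ are $2\sigma^2$ and $8\sigma^2$.
Conditional expectation contracts $L^\alpha$ norms. For $1\le\alpha\le\Omega$, the
$L^\alpha$ norms of $\xi_x$ and $\dot\eta_x$ at each time are thus at most
$C\sqrt{\alpha/\Omega}$. The same holds for $q_x(0)$, by (\ref{eq:phitail}) and
$h\le\sigma^2$. By Minkowski's inequality it holds for $\mathcal N_x$. Markov's
inequality with $\alpha=c\eps^2\Omega$ gives (\ref{eq:noise}), which is trivial if
this $\alpha$ is below one.
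\end{proof}

Departures from classical motion therefore cost an exponent of order $\Omega$, the
scale of tunnelling. They cannot compete with events whose exponent is of order
$\Lambda$.

\subsection{Influence of distant sites}
\label{sec:local}

In a long chain some bond slips almost at once, so we need to localise
(\ref{eq:traj}). Suppose that continuous functions $0\le D_x(s)\le B$, defined for
$|x|\le N$ and $s\le s_1\le S$, satisfy for $|x|<N$
\[
 D_x(s)\le r+\int_0^s(s-s')\sum_{|z-x|\le1}(2-|z-x|)(K+|\xi_z|)D_z\,ds',
\]
with $S\int_0^S|\xi_z|ds\le1/16$. Then
$b_j=\max_{|x|\le j}\max_se^{-4\sqrt Ks}D_x(s)$ obeys $b_j\le r+b_{j+1}/2$ for
$j<N$. Iteration gives
\begin{equation}\label{eq:local}
 D_0(s)\le e^{4\sqrt KS}(2r+2^{-N}B).
\end{equation}
We apply this to the difference of two solutions in two ways.

\textit{Cutting off the chain.} Let $\lambda_x\in[0,1]$ equal one for
$|x|\le2/\rho$, vanish for $|x|\ge4/\rho$, and satisfy $|\nabla\lambda|\le\rho$.
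Here $|x|$ is the distance on the ring. Let $q^c$ solve (\ref{eq:traj}) with
$v,\eta,\xi$ multiplied by $\lambda$. It exists uniquely on $[0,S]$, since $f_\rho$
and $\mu$ have Lipschitz constants $1/\rho$ and $1$. If $L\le4/\rho$, then $q^c=q$.
Otherwise assume $\mathcal N_x\le1/(16S)$ for $|x|\le2/\rho$. As
$|f_\rho|\le2/\rho^2$ and $\mu\le2/\rho$, we can use (\ref{eq:local}) with $r=0$,
$K=1/\rho$, $N=\lceil1/\rho\rceil$ and $B=C/\rho^2$. For small $\rho$ this gives
\begin{equation}\label{eq:far}
 \max_s|q_0-q_0^c|\le e^{-c/\rho}.
\end{equation}

\textit{Comparison with the classical chain.} Let $\rho=\delta$, so that
$f_\rho=f+O(\delta^2)$ on bounded sets. Let $q$ solve (\ref{eq:traj}), and let
$\tilde q$ solve (\ref{eq:fpu}) with data $\tilde v$. Suppose that for $|x-y|\le N$
we have $\mathcal N_x\le\eps$, $|v_x-\tilde v_x|\le\eps$, and
$|q_x|,|\tilde q_x|\le M_1$ up to time $s_1$. Absorbing the noise into $r$, we
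obtain for $s\le s_1$
\begin{equation}\label{eq:near}
 |q_y-\tilde q_y|\le C(M_1,S)\,(\eps+\delta^2+2^{-N}).
\end{equation}

\section{Scaling of the escape probability}
\label{sec:scaling}

We now prove the two theorems and compare them with the instanton prediction.

\subsection{The exponent: proof of theorem~\ref{thm:main}}

Take $\rho=\delta$ and $X=\{-N-1,\dots,N+1\}$. The Gaussian blur of $v$ changes the
left side in lemma~\ref{lem:sharp} by $O(\Lambda/\Omega)\to0$. Hence $v|_X$ and its
translates have the rate function (\ref{eq:rate}).

\textit{Upper bound.} Fix $0<M'<M$ and $0<B<I_{M'}(S)$, and put $g=(M-M')/4$.
Choose $N$ large and $\eps\le1/(16S)$ small enough that the right side of
(\ref{eq:near}), with $M_1=M$, is eventually below $g$. Let $\mathcal G$ be the
event that $\mathcal N_y\le\eps$ and $A_X(v|_{y+X})\le B$ for all $|y|\le5/\delta$.
A union bound gives
\[
 1-\Prob(\mathcal G)\le\frac C\delta
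 \left(e^{-[B-o(1)]\Lambda}+e^{-c\eps^2\Omega}\right)=e^{-[B-o(1)]\Lambda}.
\]

On $\mathcal G$ the $v_x$ in this region are bounded. For every site $y$, the
cut-off data $\lambda v$ on $y+X$ therefore differ by $o(1)$ from $\lambda_yv$. By
(\ref{eq:rate}), the latter is the restriction of some $\tilde v$ with
$A(\tilde v)\le B$. Since $B<I_{M'}(S)$, its classical solution stays below $M'$
on $[0,S]$. Up to the first time at which $\max_x|q^c_x|=M$,
equation~(\ref{eq:near}) gives $|q^c_y|\le M'+g$ for every $y$. That time is
therefore never reached, and (\ref{eq:far}) gives $|q_0|\le M-2g$ on $[0,S]$.

The independent blur in lemma~\ref{lem:traj}(a) is smaller than $g\delta$ with
probability at least $1/2$. Hence $P_M(S)\le2[1-\Prob(\mathcal G)]$. We let
$B\uparrow I_{M'}(S)$ and $M'\uparrow M$.

\textit{Lower bound.} Fix $M'>M$ and put $g=(M'-M)/4$. Take $\tilde v$ of finite
cost whose solution first reaches $\max_x|\tilde q_x|=M'$ at a time $s_1\le S$. By
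translation we may assume that this happens at $x=0$. Choose $N$ and $\eps<g/3$ so
that the right side of (\ref{eq:near}), with $M_1=M'$, is eventually below $g$.
By (\ref{eq:rate}) and (\ref{eq:noise}), the event
\[
 |v_x-\tilde v_x|<\eps\quad\textrm{and}\quad\mathcal N_x\le\eps
 \qquad\textrm{for all}\ x\in X
\]
has probability at least $e^{-[A(\tilde v)+o(1)]\Lambda}$.

On this event, either some $|q_x|$ with $|x|\le N$ reaches $M'$ by time $s_1$, or
(\ref{eq:near}) gives $|q_0(s_1)|\ge M+3g$. In both cases one of these $|q_x|$
equals $M+3g$ at some time. By (\ref{eq:traj}), $q_x-\eta_x$ has Lipschitz constant
$C/\delta^2$. So $|q_x|$ lies in $[M+2g,M']$ at one of $C/\delta^2$ equally spaced
deterministic times. Summing over these times and bonds, and using
lemma~\ref{lem:traj}(a), we find
\[
 e^{-[A(\tilde v)+o(1)]\Lambda}\le C\delta^{-2}\left[P_M(S)+e^{-c\Omega}\right].
\]
Since $\ln(1/\delta)\ll\Lambda\ll\Omega$, this gives
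$P_M(S)\ge e^{-[A(\tilde v)+o(1)]\Lambda}$. Optimising over $\tilde v$ and letting
$M'\downarrow M$ completes the proof. \hfill$\square$

\subsection{The unstable side: proof of theorem~\ref{thm:cross}}

Put $l=\ln(1/h)$, $\rho=(hl)^{1/3}$, $S=1$ and $\eps=\rho^{1/8}$. Then
$\Omega=l/\sqrt\rho$ and $\beta\equiv\delta/\rho=o(l^{-2/3})$. By (\ref{eq:ptail})
and lemma~\ref{lem:traj}(a), $\Prob(|v_x|>B)\le Ce^{-cB^2l}$ for fixed $B$ and
small $h$. For a large enough $B$, with probability tending to one, we thus have
$|v_x|\le B$ and $\mathcal N_x\le\eps$ for all $|x|\le5/\rho$.

We have $|f_\rho(q)|\le\beta|q|+q^2/2$ and $\mu(q)\le1+|q|$. On the above event,
(\ref{eq:traj}) gives $\max_x|q_x^c(s)|\le C(s+\eps)$ as long as this maximum is
below one, and hence on a fixed short time interval. Inserting this bound again
and using (\ref{eq:far}), we obtain
\[
 |q_0(s)-s(\nabla v)_0|\le C(\eps+\beta s^3+s^4).
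\]
Choose $s$ with $\beta\sqrt l+1/l\ll s\ll l^{-1/6}$. Then
$\tau=s/\sqrt\rho=o(h^{-1/6})$, and
$\sqrt l\,q_0(s)/s=\sqrt l\,(\nabla v)_0+o(1)$. On this scale the threshold
$M\beta\sqrt l/s$ and both Gaussian blurs tend to zero.

Apart from its blur, $\sqrt l\,(\nabla v)_0$ has the law of $\sqrt h\,j$, where
$j=(p_1-p_0)/h$ is an integer with a symmetric distribution $\nu(j)$. The operator
$e^{i\varphi_0}$ shifts $j$ by two, so lemma~\ref{lem:energy} gives
\[
 \max_j\nu(j)\le\sum_j|\nu(j+2)-\nu(j)|\le2\|(e^{i\varphi_0}-1)\psi\|\le C\sqrt h .
\]
Thus $\Prob(\sqrt h|j|\le r)\le C(r+\sqrt h)$. No weight accumulates at zero, and
each sign has limiting probability $1/2$. \hfill$\square$

\subsection{Comparison with the instanton law}

By theorem~\ref{thm:main} and proposition~\ref{prop}(a), the ratio of the true
exponent to that of equation~(\ref{eq:inst}) is at most
$[\sqrt2I(S)/c_0+o(1)]\sqrt\delta$, for any threshold $M$. This tends to zero. The
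instanton law thus underestimates escape after a sudden acceleration by an
exponentially large factor, and no change of $c_0$ can repair it.

The two theorems place the crossover between $\delta\sim[h/\ln(1/h)]^{1/3}$ and
$\delta\sim[h\ln(1/h)]^{1/3}$. Up to these logarithms,
\begin{equation}
 \pi/2-k\sim(u/\bar n)^{1/6},
\end{equation}
whereas equation~(\ref{eq:inst}) gives $(u/\bar n)^{1/5}$. For example, at
$\delta=h^{11/30}$ the instanton lifetime is of order $\exp(ch^{-1/12})$. In fact,
half of all bonds are beyond the barrier top before one oscillation in the well
has been completed.

The crossover also appears in the mean current
$2J\bar n\langle\cos(\varphi_0-\delta)\rangle_\tau$. On the stable side,
theorem~\ref{thm:main} with arbitrarily small $M$ shows that its relative change
is $o(\delta^2)$. On the unstable side, for $\delta\ge\sqrt h$,
theorem~\ref{thm:cross} shows that the relative loss divided by $\delta^2$
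diverges.

These results do not conflict with the small-$k$ simulations of
reference~\cite{danshita12}, where the acceleration hardly changes the stiffness.
The coefficients of $\sqrt{\bar n/u}$ fitted in reference~\cite{schachenmayer10},
$2.1\pm0.5$ and $2.7\pm0.6$ against an instanton value of $3.9$, deviate in the
direction found here. Their parameters lie outside our asymptotic regime, so we do
not claim to reproduce these numbers.

\section{Summary and Outlook}
\label{sec:summary}

We have shown that near the critical momentum, the escape of a suddenly
accelerated 1D gas from its metastable well is driven by the number fluctuations
of the original ground state. In the large-filling limit the exponent is
proportional to $\sqrt{\bar n/u}\,(\pi/2-k)^3$, with a coefficient fixed by a
classical variational problem. The crossover is parametrically broader than
tunnelling would make it.

The theorems concern the onset of the decay. They do not cover fillings near one,
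the motion of a bond long after it has escaped, or the rate at exponentially late
times. For the last of these, a heuristic estimate suggests that the cubic law
persists. If the released energy $h/\pi$ per site thermalises, activation over the
barrier $2\delta^3/3$ \cite{polkovnikov05} gives
$\Gamma\propto e^{-2\pi\Lambda/3}$. We have not proved this. It would also be
interesting to find how slowly the lattice must be accelerated for
equation~(\ref{eq:inst}) to be recovered.

\appendix
\section{The classical variational problem}
\label{app:classical}

Here we prove proposition~\ref{prop}. Write $q=\nabla\theta$, with $\theta(0)=0$,
$\dot\theta(0)=v$ and $\ddot\theta_x=f(q_x)-f(q_{x-1})$. Since $\omega\le2$, the
conserved energy satisfies
\[
 E=\|\dot\theta\|^2/2+\sum_xV(q_x)=\|v\|^2/2\le A(v).
\]

\textit{Part (a).} We use the concavity method of Levine \cite{levine74}. For
$R=\|\theta\|$, the equation of motion gives
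$d^2(R^2)/ds^2=5\|\dot\theta\|^2+\|q\|^2-6E$. As $|\dot R|\le\|\dot\theta\|$,
\begin{equation}\label{eq:levine}
 R\ddot R\ge\frac32(\dot R^2-2E).
\end{equation}
Once $\dot R>\sqrt{2E}$, the quantity $Y=(\dot R^2-2E)/R^3$ cannot decrease. Then
$\dot R\ge\sqrt YR^{3/2}$, and the solution runs away within a further time
$2/\sqrt{YR}$. The same argument applies to $f=\eps q-q^2/2$ for any $\eps\ge0$.

Take $v=d_0=e_1-e_0$, for which $A(d_0)=4/\pi$ and $\sum_x(\nabla d_0)_x^3=6$. For
$\eps=0$, Taylor expansion gives $\dot R=\|v\|+s^3/\|v\|+o(s^3)$. So $Y>0$ and
$\dot R>0$ at some small time. By continuity, the runaway time is bounded uniformly
for small $\eps$. The scaling $q\mapsto\eps^{-1}q(s/\sqrt\eps)$ turns these
solutions into solutions of (\ref{eq:fpu}) with finite cost and runaway time
$O(\sqrt\eps)$. Hence $I(S)<\infty$. A runaway solution passes every threshold, so
$I_M(S)\le I(S)$.

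Conversely, let $A(v)<I(S')$, so that the solution exists on $[0,S']$. If
$\dot R>\sqrt{12E}$ at some time, (\ref{eq:levine}) gives $R\ddot R\ge5\dot R^2/4$
from then on. Then $R^{-1/4}$ is concave and reaches zero within a time
$4R/\dot R$. On $[0,S]$ we must therefore have
$\dot R\le\sqrt{12I(S')}+4R/(S'-S)$. This bounds $\max_x|q_x|\le2R$ independently
of $v$, so $I_M(S)\ge I(S')$ for large $M$.

\textit{Part (b).} When $\max_x|q_x|$ first equals $M'\le2$, every $V(q_x)$ is
non-negative and one of them is at least $V(M')$. Hence $A(v)\ge E\ge V(M')$.

\textit{Part (c).} Take $v=ad_0$ with $a>\sqrt2$, and suppose that
$\max_x|q_x|\le2$ on $[0,S]$. By symmetry $\theta_{1-x}=-\theta_x$, so
$q_0=2\theta_1$ and
\[
 a^2=\dot\theta_1^2+V(2\theta_1)+2E_+,\qquad
 E_+=\sum_{x\ge1}\left[V(q_x)+\dot\theta_{x+1}^2/2\right].
\]
The equation of motion gives $\dot E_+=-f(q_1)\dot\theta_1$. Define $y\ge0$ by
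$V(-y)=E_+$. Since $V(q_1)\le E_+$, we have $-y\le q_1\le2$, and hence
$-f(q_1)\le-f(-y)$. While $\dot\theta_1>0$, this gives $\dot y\le\dot\theta_1$
wherever $y>0$, and so $y\le\theta_1$. For $0\le\theta_1\le1$ it follows that
\[
 \dot\theta_1^2\ge a^2-3\theta_1^2+\theta_1^3\ge a^2-2+2(1-\theta_1).
\]
Thus $q_0$ crosses $2$ with positive speed before $s=\sqrt2$, a contradiction.
Therefore $I_{2+}(S)\le4a^2/\pi$, and we let $a\downarrow\sqrt2$.
\hfill$\square$

\end{document}
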